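\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\tb}{\bar t}
\newcommand{\gap}{\tilde\Delta}
\newcommand{\Fam}{\mathcal{F}_{\bar t,B}}
\newcommand{\KL}{\mathrm{KL}}

\title{A Short Proof of the Sample Complexity of\\
Best Arm Identification for Contaminated Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altschuler, Brunel and Malek determined, up to logarithmic factors, how many
samples are needed to find the arm with the largest median when an adversary
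replaces each sample with probability $\eps$. We derive both halves of their
theorem, for all three of their adversaries, from one elementary inequality.
It bounds from below the probability that a sample is uncontaminated and falls
in a given set. The upper bound follows by Hoeffding's inequality and a union
bound. The lower bound follows from the equality case, which clipped uniform
distributions attain, and one use of Jensen's inequality. No result on bandits
or robust estimation is assumed. The same inequality yields their concentration
bounds for the median and the median absolute deviation, the latter without a
fourth-moment condition.
\end{abstract}

\section{Introduction}

Imagine a buyer who wants to know which of $k$ suppliers makes the parts with
the longest median lifetime. Her test rig sometimes malfunctions, and it then
reports a number that may be anything at all. She cannot trust any single
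reading. Still, if enough of a supplier's parts outlast some threshold, the
honest readings above that threshold form a majority on their own. The median
reading then lies above the threshold too, whatever the faulty readings say.

The buyer faces the \emph{Contaminated Best Arm Identification} problem (CBAI)
of \citet{ABM}, whom we cite as ABM, with the numbering of their arXiv version.
Contamination leaves each median uncertain by some amount $U_i$. Subtracting
these uncertainties from the gaps between the medians gives the \emph{effective
gaps} $\gap_i$. The main theorem of ABM says that the sample complexity at
confidence $1-\delta$ is
\[
\sum_{i\text{ suboptimal}}\gap_i^{-2}\,\log\frac1\delta
\]
up to logarithmic factors and a burn-in term. Its upper half is their
Theorem~15 and its lower half is their Theorem~16. We show that the buyer's
observation, made quantitative, is all that either half needs to know about
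contamination.

\subsection{Our Contributions}

We prove the upper bound for ABM's own algorithm (Theorem~\ref{thm:upper}) and
the lower bound on their whole range of parameters (Theorem~\ref{thm:lower}).
The proof is simpler than theirs in three respects.

\textbf{(i) One argument for all adversaries.} ABM treat the malicious
adversary separately. They sandwich the median between order statistics of the
clean sample, then bound the number of contaminations and two tails. Here the
adversary enters only through two numbers in inequality~\eqref{eq:key}, and one
application of Hoeffding's inequality covers every case. The elimination
algorithm is then analysed once, with no abstract problem in between.

\textbf{(ii) The hard instances are the equality case.} ABM start from hard
uncontaminated instances and lift them to contaminated ones, with a different
family for each contamination model. We use one family for the true
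distributions, for the observed distributions, and for all adversaries. The
lifting is inequality~\eqref{eq:key} read as an equality, and the medians and
median absolute deviations can be read off the definition.

\textbf{(iii) No imported lower bound.} ABM quote a bandit lower bound of
\citet{KCG}. We use one display of Jensen's inequality in its place.

Section~\ref{sec:median} contains the entire proof. Its only outside tools are
the inequalities of Hoeffding and Jensen and Wald's identity.

\subsection{Previous Work}

The closest work is ABM, and we know of no other proof of the two bounds. The
model, the statements, the algorithm and the broad plan are theirs. Our
Lemma~\ref{lem:majority} extends the indicator argument of their Lemma~6 to
arbitrary sets and to the malicious adversary. Our hard distributions, like
their smoothed Bernoulli distributions, consist of a flat density and two atoms.

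Several other ideas are classical. The contamination model, and the fact that
the median is biased most by contamination placed far to one side, go back to
\citet{Huber}. The elimination argument is that of \citet{EMM}. Changing one
arm at a time, while sparing an arm that is returned too often, follows
\citet{MT} and \citet[Lemma~1 and Remark~5]{KCG}. Our use of Jensen's
inequality is the usual proof of the Donsker--Varadhan variational bound.

Later work has mostly changed the question. \citet{Mukherjee} and \citet{Bhatt}
seek the best mean under contamination, \citet{HR} seek the best quantile
without contamination, and \citet{CRIMED} study regret for corrupted Gaussian
arms. \citet{Korkmaz} identify Pareto sets and quote ABM's two median lemmas.
Related concentration bounds appear in \citet{LT} and \citet{Tang}.

\subsection{Notation}

We write $F(x)$ for a distribution function and $F(A)$ for the mass of a set
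$A$. The left and right quantiles are $Q_L(p)=\inf\{x:F(x)\ge p\}$ and
$Q_R(p)=\inf\{x:F(x)>p\}$. The median of $F$ is $m_1(F)$. Its median absolute
deviation (MAD) $m_2(F)$ is the median of $|Y-m_1(F)|$ for $Y\sim F$. The sample
versions are $\hat m_1$ and $\hat m_2$, where the two middle values of an even
sample are averaged. Logarithms are natural.

\subsection{Outline}

Section~\ref{sec:setup} sets up the problem and states the key inequality.
Section~\ref{sec:median} proves the upper and lower bounds.
Section~\ref{sec:mad} treats the MAD, and Section~\ref{sec:conclusion}
concludes. The appendix handles an alternative convention for indexing samples.

\section{Formal Setup}\label{sec:setup}

There are $k\ge2$ arms with true distributions $F_1,\dots,F_k$, and a
contamination level $\eps\in(0,\half)$. The $t$-th pull of arm $i$ returns
\[
X_{i,t}=(1-D_{i,t})Y_{i,t}+D_{i,t}Z_{i,t},
\qquad Y_{i,t}\sim F_i,\quad D_{i,t}\sim\mathrm{Ber}(\eps).
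\]
For each $i$, the pairs $(Y_{i,t},D_{i,t})$ are independent over $t$. Different
arms need not be independent.\footnote{ABM's setup lets $t$ be the overall time,
whereas their analysis treats each arm as a fixed stream of samples, as we do
here. Appendix~\ref{app:clock} obtains the upper bound, up to logarithmic
factors, when $t$ is the overall time.}

\subsection{The Adversaries and the Key Inequality}

A \emph{malicious} adversary may couple $D_{i,t}$ with $Y_{i,t}$ and may let
$Z_{i,t}$ depend on everything, including the future. A \emph{prescient}
adversary must keep $D_{i,t}$ independent of $Y_{i,t}$. An \emph{oblivious}
adversary must in addition keep the triples $(Y_{i,t},D_{i,t},Z_{i,t})$
independent over $t$.

Consider one pull of an arm with distribution $F$, and a Borel set $A$. The
probability that $D=0$ and $Y\in A$ equals $(1-\eps)F(A)$ if $D$ is independent
of $Y$. It is at least $F(A)-\eps$ in any case. Define
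\begin{center}
\begin{tabular}{lcc}
\toprule
Adversary & $\beta$ & $\lambda$\\
\midrule
oblivious or prescient & $\eps/(2(1-\eps))$ & $1-\eps$\\
malicious & $\eps$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
so that $\beta\le\eps$ and $\half<\lambda\le1$. Both bounds then take the same
form:
\begin{equation}\label{eq:key}
\Prob(D=0,\ Y\in A)\ \ge\ \half+\lambda\bigl(F(A)-\half-\beta\bigr).
\end{equation}
Equality holds if $D$ is independent of $Y$ (first row), or if $D=1$ implies
$Y\in A$ (second row).

\subsection{Partial Identifiability and Effective Gaps}

\begin{definition}[ABM]\label{def:fam}
Let $\tb\in(0,\half)$ and $B>0$. The class $\Fam$ consists of the distributions
$F$ with a unique median and positive MAD such that
\begin{equation}\label{eq:growth}
|F(x)-F(y)|\ge\frac{|x-y|}{B\,m_2(F)}
\end{equation}
for all $x,y$ in $J=[Q_L(\half-\tb),\,Q_R(\half+\tb)]$.
\end{definition}

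The uncertainty of arm $i$ is $U_i=\beta B\,m_2(F_i)$. If $i^*$ is the arm with
the largest median, the effective gap of arm $i\ne i^*$ is
\[
\gap_i=\bigl(m_1(F_{i^*})-U_{i^*}\bigr)-\bigl(m_1(F_i)+U_i\bigr).
\]
Like ABM, we consider instances with all $F_i\in\Fam$ and all effective gaps
positive. An algorithm makes $T$ pulls and returns an arm $\hat I$. It is
\emph{$(\alpha,\delta)$-PAC} if, on each such instance and against each
adversary of the given type, with probability at least $1-\delta$ it returns
$i^*$ or an arm with $\gap_{\hat I}\le\alpha$.

\section{Finding the Best Median}\label{sec:median}

\subsection{Estimation by Majority}

Fix one arm, with distribution $F$, and $n$ consecutive samples from it.

\begin{lemma}\label{lem:majority}
Let $s>0$ and $F(A)\ge\half+\beta+s$. With probability at least $1-e^{-ns^2/2}$,
more than half of the indices $t$ satisfy $D_t=0$ and $Y_t\in A$. In that case
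more than half of the $X_t$ lie in $A$, whatever the $Z_t$ are.
\end{lemma}

\begin{proof}
The $n$ events $\{D_t=0,\,Y_t\in A\}$ are independent. By~\eqref{eq:key}, each
has probability at least $\half+s/2$. By Hoeffding's inequality
\citep{Hoeffding}, the probability that at most $n/2$ of them occur is at most
$e^{-2n(s/2)^2}$.
\end{proof}

A half-line that contains more than half of a sample contains the sample
median. This is all that we use about $\hat m_1$.

\begin{corollary}\label{cor:median}
Let $F\in\Fam$, $m=m_1(F)$, $0<s\le\tb-\beta$ and $w=B\,m_2(F)(\beta+s)$. Each
of the inequalities $\hat m_1\le m+w$ and $\hat m_1\ge m-w$ fails with
probability at most $e^{-ns^2/2}$.
\end{corollary}

\begin{proof}
It suffices to show that $(-\infty,m+w]$ and $[m-w,\infty)$ each have mass at
least $\half+\beta+s$. By~\eqref{eq:growth}, an open interval of length $w$
inside $J$ has mass at least $\beta+s$. If $m+w\in J$, the first half-line
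contains the disjoint sets $(-\infty,m]$ and $(m,m+w)$, whose masses add up to
at least $\half+\beta+s$. Otherwise it contains $(-\infty,Q_R(\half+\tb)]$,
which has mass at least $\half+\tb$. The second half-line is symmetric.
\end{proof}

\begin{remark}
For arbitrary $F$, take $s=\sqrt{2\log(2/\delta)/n}$, assume $\beta+s<\half$,
and apply Lemma~\ref{lem:majority} to $(-\infty,Q_R(\half+\beta+s)]$ and
$[Q_L(\half-\beta-s),\infty)$. With probability at least $1-\delta$, $\hat m_1$
lies between these two quantiles. This contains both of ABM's general median
bounds, their Lemmas~6 and~7.
\end{remark}

\subsection{Upper Bound}\label{sec:upper}

Suppose that $\beta<\tb$ and that $m_2(F_i)\le\bar m_2$ for all $i$. Put
\[
\sigma=B\bar m_2,\qquad N=\frac{2}{(\tb-\beta)^2},\qquad
L_r=\log\frac{\pi^2kr^2}{2\delta},\qquad a_r=\sigma\sqrt{\frac{2L_r}{r}}.
\]
The following is ABM's Algorithm~3.\footnote{The caption of their algorithm has
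$B$ under the square root in $a_r$, where their proof uses $B^2$. We follow the
proof.}
\begin{quote}
Pull every arm $\lceil NL_1\rceil$ times. In round $r=1,2,\dots$, pull each
surviving arm $i$ another $1+\lceil N(L_{r+1}-L_r)\rceil$ times, and let
$\hat p_{i,r}$ be the median of all its samples. Discard the arms with
$\hat p_{i,r}<\max_j\hat p_{j,r}-2a_r$, the maximum being over survivors. When
one arm is left, return it.
\end{quote}

\begin{theorem}[ABM, Theorem 15]\label{thm:upper}
Let $\delta\in(0,1)$ and $h_i=\max(1,\sigma^2/\gap_i^2)$. Against any of the
three adversaries, with probability at least $1-\delta$, the algorithm returns
$i^*$ after
\[
O\Bigl(\sum_{i\ne i^*}(h_i+N)\log\frac{kh_i}{\delta}\Bigr)
\]
pulls. The implied constant is absolute.
\end{theorem}

\begin{proof}
By telescoping, the number $n_r$ of samples of an arm in round $r$ satisfies
\[
r+NL_r\le n_r\le 2r+1+NL_{r+1}.
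\]
So $s=\sqrt{2L_r/n_r}$ satisfies $s\le\tb-\beta$ and $\sigma s\le a_r$. Apply
Corollary~\ref{cor:median} with this $s$ to the first $n_r$ samples of each arm,
from below for $i^*$ and from above for the others. Outside an event of
probability at most $k\sum_re^{-L_r}=\delta/3$, we get
\begin{equation}\label{eq:lead}
\hat p_{i^*,r}-\hat p_{i,r}\ \ge\ \gap_i-2a_r
\qquad\text{for all $r$ and all $i\ne i^*$.}
\end{equation}
Thus $i^*$ is never discarded, and arm $i$ is gone once $4a_r<\gap_i$.

It remains to count. Let $\ell_i=\log(5kh_i/\delta)>2$ and
$r=\lceil300h_i\ell_i\rceil$. Then
\[
L_{r+1}\le\log\frac{5k}{\delta}+2\log(301h_i\ell_i)
\le2\ell_i+2\log\ell_i+12\le9\ell_i .
\]
Hence $(4a_r)^2\le288\sigma^2\ell_i/r<\gap_i^2$, and arm $i$ is pulled at most
$n_r\le(602h_i+9N)\ell_i$ times. Arm $i^*$ is pulled as often as the last arm
discarded, which at most doubles the total.
\end{proof}

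\begin{remark}
ABM's Theorem~14, on uniform exploration, is the one-round case. Pull each arm
$n\ge\max(8\sigma^2/\alpha^2,N)\log(k/\delta)$ times and take
$s=\sqrt{2\log(k/\delta)/n}$. With probability at least $1-\delta$,
\eqref{eq:lead} holds with $\alpha/2$ in place of $a_r$. So returning the
largest sample median is $(\alpha,\delta)$-PAC.
\end{remark}

\subsection{Lower Bound}

\begin{theorem}[ABM, Theorem 16 and Corollary 17]\label{thm:lower}
Fix one of the three types of adversary. Let $k\ge2$, $\eps\in(0,\frac1{15})$,
$\tb\in(0,\frac14]$ and $\gap_2,\dots,\gap_k\in(0,\frac13)$. There is an
instance with $F_1,\dots,F_k\in\mathcal F_{\tb,4}$, best arm $1$ and these
effective gaps, on which, for all $\alpha\in[0,\frac13)$ and
$\delta\in(0,\frac14)$, every $(\alpha,\delta)$-PAC algorithm has
\[
\E[T]\ \ge\ \frac12\log\frac1{4\delta}\,\sum_{i=2}^k\frac1{\max(\gap_i,\alpha)^2}.
\]
\end{theorem}

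ABM assume $\tb<\frac1{10}$, $\alpha<\frac16$ and $\delta<\frac3{20}$. For such
$\delta$ we have $\log\frac1{4\delta}\ge\frac14\log\frac1\delta$, so their
statement follows with $B=4$.

For $|p|<2$ and $0<c\le1$, let $R_{p,c}$ be the distribution on $[-6,6]$ with
\[
R_{p,c}(x)=\half+\frac{c\,(x-p)}{16}\qquad(-6\le x<6).
\]
This is a uniform distribution centred at $p$ and clipped to $[-6,6]$. It has
density $c/16$ on $(-6,6)$ and atoms of mass $\half-c(6\mp p)/16$ at $\pm6$.
Reflection in the origin turns $R_{p,c}$ into $R_{-p,c}$.

\begin{lemma}\label{lem:instance}
Let $\eps$ and $\tb$ be as above. Let $p\in[-\frac23,\frac23]^k$ have a unique
largest coordinate $p_j$. There is an instance in $\mathcal F_{\tb,4}$ with best
arm $j$ and effective gaps $p_j-p_i$, in which all observations are independent
and those of arm $i$ have law $R_{p_i,\lambda}$.
\end{lemma}

\begin{proof}
Put $U=16\beta$, $F_j=R_{p_j+U,1}$, and $F_i=R_{p_i-U,1}$ for $i\ne j$. Each
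centre $\mu$ satisfies $|\mu|<\frac23+\frac{16}{15}<2$, so the density is
$\frac1{16}$ on a neighbourhood of $[\mu-4,\mu+4]$. Hence the median is $\mu$,
the MAD is $4$, and \eqref{eq:growth} holds with $B=4$ on
$J=[\mu-16\tb,\mu+16\tb]$. Every arm therefore has uncertainty $U$, and the
effective gaps are $p_j-p_i$.

Let all pulls be independent. For $i\ne j$, set $Z=6$. The oblivious or
prescient adversary draws $D$ independently of $Y$. The malicious one sets $D=1$
on a part of probability $\eps$ of the event $\{Y=-6\}$, which has probability
$\eps+(2-p_i)/16$. Either way \eqref{eq:key} is an equality for
$A=(-\infty,x]$ with $-6\le x<6$, so
\[
\Prob(X\le x)=\Prob(D=0,\,Y\le x)
=\half+\lambda\Bigl(\frac{x-p_i+U}{16}-\beta\Bigr)=R_{p_i,\lambda}(x).
\]
For arm $j$, use the mirror image of this construction.
\end{proof}

For $|p|,|q|\le\frac23$, the laws $R_{p,\lambda}$ and $R_{q,\lambda}$ differ
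only in their two atoms. These have mass at least $\frac1{12}$ and differ by at
most $|p-q|/16$. Bounding the Kullback--Leibler divergence by the $\chi^2$
divergence gives
\begin{equation}\label{eq:kl}
\KL(R_{p,\lambda}\,\|\,R_{q,\lambda})
\le2\cdot12\cdot\frac{(p-q)^2}{16^2}\le\frac{(p-q)^2}{9}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the instance of Lemma~\ref{lem:instance} with
$p=(0,-\gap_2,\dots,-\gap_k)$, and let $\Prob$ and $\E$ refer to it. We may
assume $\E[T]<\infty$. Let $T_j$ be the number of pulls of arm $j$. Put
$d_i=\max(\gap_i,\alpha)$ for $i\ge2$, and $d_1=\min_{i\ge2}d_i$.

Fix an arm $j$ for which the event $W=\{\hat I\ne j\}$ has $\Prob(W)\ge\half$.
Raise $p_j$ to $2d_j$, a change of at most $3d_j$, and let $\Prob'$ refer to the
instance that Lemma~\ref{lem:instance} then provides. In it, every other arm has
effective gap at least $2d_j>\alpha$, so $\Prob'(W)\le\delta$.

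The observations in the two instances differ in law only on arm $j$. Let
$\Lambda$ be the likelihood ratio of $\Prob'$ to $\Prob$ for the $T_j$ samples
seen from that arm. Then $\E[\Lambda]\le1$ and $\E[\Lambda\mathbf 1_W]\le\delta$.
Also $\log\Lambda$ is a stopped sum of bounded i.i.d.\ terms, so Wald's identity
and~\eqref{eq:kl} give $\E[\log\Lambda]\ge-d_j^2\,\E[T_j]$. By Jensen's
inequality,
\[
\log2\ \ge\ \log\E\bigl[\Lambda\,\delta^{-\mathbf 1_W}\bigr]
\ \ge\ \E[\log\Lambda]+\Prob(W)\log\frac1\delta
\ \ge\ -d_j^2\,\E[T_j]+\frac12\log\frac1\delta .
\]
That is, $\E[T_j]\ge\frac12d_j^{-2}\log\frac1{4\delta}$.

At most one arm is returned with probability greater than $\half$, so this holds
for all $j$ but at most one. Sum over $j$. The missing term is no larger than
the term for $j=1$, and the theorem follows.
\end{proof}

\begin{remark}
Keeping the atoms far from the median is what makes the MAD constant, and it
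also repairs a slip. The lifted distributions in ABM's Appendix~D are assigned
the MAD $(1-\eps)/2$. For $p_1=\frac23$, however, an atom lies at distance
$\frac13-\eps$ from the median, and the MAD equals that distance.
\end{remark}

\section{Estimation of the Second Robust Moment}\label{sec:mad}

ABM also estimate the MAD, in order to certify the quality of the selected arm.
This takes two more sets in Lemma~\ref{lem:majority}.

\begin{theorem}\label{thm:mad}
Let $F\in\Fam$ have median $m$ and MAD $m_2$, and suppose that
\eqref{eq:growth} also holds on $[m-2m_2,m+2m_2]$. Let
$s=\sqrt{2\log(4/\delta)/n}$ satisfy $\beta+s\le\min(\tb,1/B)$. Against any of
the three adversaries, with probability at least $1-\delta$,
\[
|\hat m_2-m_2|\le\tfrac32B\,m_2(\beta+s).
\]
\end{theorem}

\begin{proof}
Let $w=Bm_2(\beta+s)\le m_2$. The sets $\{y:|y-m|\le m_2+w/2\}$ and
$\{y:|y-m|\ge m_2-w/2\}$ each contain a set of mass at least $\half$ and,
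disjoint from it, two open intervals of length $w/2$ in $[m-2m_2,m+2m_2]$. So
each has mass at least $\half+\beta+s$. By Lemma~\ref{lem:majority} and
Corollary~\ref{cor:median}, with probability at least $1-\delta$, the median of
the numbers $|X_t-m|$ is within $w/2$ of $m_2$, and $|\hat m_1-m|\le w$.
Replacing $m$ by $\hat m_1$ moves each of these numbers, and hence their median,
by at most $w$.
\end{proof}

ABM's Lemmas~19 and~20 assume in addition that $m_2\le\kappa m_4$, where $m_4$
is the median of $\bigl||Y-m|-m_2\bigr|$. They bound the error by
$(1+2\kappa)\beta Bm_2+E$ at sample sizes for which $Bm_2s\le E/(4\kappa)$ and
$\beta+s\le\min(\tb,1/B)$. Since $|Y-m|\le m_2$ with probability at least
$\half$, we have $m_4\le m_2$ and so $\kappa\ge1$. Theorem~\ref{thm:mad}
therefore implies both lemmas.

\section{Conclusion}\label{sec:conclusion}

An adversary can cancel an advantage of $\beta$ in a majority vote, and no more.
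That it can do no more gives the upper bound for CBAI, and that it can do
exactly this much gives the lower bound. We leave two questions open.
\begin{itemize}
\item The logarithmic gap between the two bounds, noted by ABM, remains. Is some
dependence on $\log k$ forced by a prescient adversary, who knows in advance
which arm will be lucky?
\item Lemma~\ref{lem:majority} holds for arbitrary sets, in any dimension. Does
the same argument give matching bounds for vector-valued rewards?
\end{itemize}

\appendix

\section{Samples Indexed by the Overall Time}\label{app:clock}

Suppose that a pull of arm $i$ at overall time $t$ reads the pair
$(Y_{i,t},D_{i,t})$. The lower bound is unaffected, because its instances have
independent and identically distributed observations on each arm. For the upper
bound, a prescient adversary can now influence which pairs are read by timing
the eliminations. Neither ABM's argument nor ours then applies to the schedule
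of Section~\ref{sec:upper}, but a different schedule works.

Let $n_r$ be the least positive integer $n$ with
\[
n\ge(2\cdot4^r+N)\log(2k^2r^3n/\delta).
\]
In round $r$, pull each survivor $n_r$ times in a row. Let $\hat p_{i,r}$ be the
median of this block alone, and discard arms as before, with $a_r=2^{-r}\sigma$.

Since $n_r$ is nondecreasing, a block of round $r$ starts at one of at most
$krn_r$ times. For each arm and each possible start, apply
Corollary~\ref{cor:median} with $s=\sqrt{2\log(2k^2r^3n_r/\delta)/n_r}$, which
is at most $\min(2^{-r},\tb-\beta)$. The exceptional events, which come from
Lemma~\ref{lem:majority}, involve only the pairs $(Y,D)$. Their total
probability is at most
\[
\sum_{r\ge1}k\cdot krn_r\cdot\frac{\delta}{2k^2r^3n_r}<\delta .
\]
Outside them, \eqref{eq:lead} holds whenever both arms are present. So $i^*$
survives, and arm $i$ is gone once $4^r>16h_i$. Finally,
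$n_r=O\bigl((4^r+N)\log(k(4^r+N)/\delta)\bigr)$, so the number of pulls is
\[
O\Bigl(\sum_{i\ne i^*}\bigl(h_i+N\log(2h_i)\bigr)\log\frac{k(h_i+N)}{\delta}\Bigr).
\]
This lies within the $\tilde O$ bound stated in ABM's Theorem~15.

\end{document}
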